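\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\title{Near optimal frameproof codes over alphabets of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M_{c,l}(q)$ be the maximum size of a $q$-ary $c$-frameproof code of length $l$. Liu, Ma and Shangguan determined $R_{c,l}=\lim_{q\to\infty}M_{c,l}(q)/q^{\lceil l/c\rceil}$ in terms of the Erd\H{o}s matching problem. Their construction is probabilistic, and its alphabet is doubly exponential in $l$. We give an explicit construction for all $c,l$, which answers their question. Our main result is that, for fixed $c$ and $\ep$, the value of $R_{c,l}$ predicted by the Erd\H{o}s Matching Conjecture is attained up to a factor $1-\ep$ for all $q\ge Kl^{3.11}$, and for suitable $q=O(l^2\log l)$. We also prove an upper bound that is uniform in $l$. By the known cases of the conjecture, the two bounds match for all but finitely many pairs $(c,l\bmod c)$. Finally, near optimal codes over large alphabets need $q=\Omega(l)$, and for $c=2$ this order is attained.
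\end{abstract}

\section{Introduction}

For words $x,y\in[q]^l$, let $I(x,y)=\{i\in[l]:x_i=y_i\}$. A code $\C\subseteq[q]^l$ is \emph{$c$-frameproof} if
\[
I(x,y^1)\cup\dots\cup I(x,y^c)\ne[l]\qquad\text{for all }x\in\C\text{ and }y^1,\dots,y^c\in\C\setminus\{x\}.
\]
Some authors require the $y^i$ to be distinct, which makes no difference when $|\C|>c$. The notion is due to Boneh and Shaw \cite{BS}. When the codewords serve as fingerprints, it prevents $c$ users from assembling the fingerprint of another user out of their own. See \cite{SSW} for its relation to other fingerprinting codes.

Let $M_{c,l}(q)$ be the maximum size of a $c$-frameproof code in $[q]^l$. Throughout the paper $c,l\ge2$, and $t,\la$ are defined by
\[
t=\lceil l/c\rceil,\qquad l=c(t-1)+\la+1,\qquad 0\le\la\le c-1.
\]
Blackburn \cite{Bla} linked $M_{c,l}(q)$ to the maximum size $m(l,t,\la)$ of a family $\A\subseteq\binom{[l]}t$ with no $\la+1$ pairwise disjoint members.

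\begin{conjecture}[Erd\H{o}s Matching Conjecture \cite{Erd}]\label{conj}
We have $m(l,t,\la)=m^*(l,t,\la)$, where
\[
m^*(l,t,\la)=\max\Big\{\binom lt-\binom{l-\la}t,\ \binom{t(\la+1)-1}t\Big\}.
\]
\end{conjecture}

Put
\[
R_{c,l}=\frac{\binom lt}{\binom lt-m(l,t,\la)},\qquad R^*_{c,l}=\frac{\binom lt}{\binom lt-m^*(l,t,\la)}.
\]
Then $1\le R^*_{c,l}\le R_{c,l}\le\la+1\le c$, where the third inequality follows by averaging over $(\la+1)$-tuples of disjoint $t$-sets. Blackburn proved that $M_{c,l}(q)\le R_{c,l}q^t+\binom l{t-1}q^{t-1}$ and asked whether the leading coefficient is correct. Liu, Ma and Shangguan showed that it is.

\begin{theorem}[\cite{LMS}]\label{thm:LMS}
For all $c,l\ge2$ and $\ep>0$ there is $q_0=q_0(c,l,\ep)$ such that $M_{c,l}(q)\ge(1-\ep)R_{c,l}q^t$ for all $q>q_0$.
\end{theorem}

Their method has since been applied to focal-free codes \cite{HSZZ} and to quantitative frameproof codes \cite{ZHZ}, again for fixed length. No bound on $q_0$ is stated in \cite{LMS}. The proof finds a matching in a random hypergraph whose expected degrees are at most $l!\,\eta^{m(l,t,\la)}q$ for a small $\eta>0$. For fixed $c$ and $\la\ge1$, it therefore needs $q$ to be doubly exponential in $l$.

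To our knowledge, explicit near optimal codes were available only in the following cases:
\begin{itemize}
\item $\la=0$, where Reed--Solomon codes work for prime powers $q\ge l$ \cite{CE};
\item $l\le c$ \cite{Bla};
\item $c=2$ and $l$ even, with $q-1$ the square of a prime power larger than $l$ \cite{Bla};
\item $l=c+2$ with $c+1$ a prime power \cite{Bla,CZ}.
\end{itemize}
This leaves two questions, the first of which was posed in \cite{LMS}.

\begin{question}\label{que}
Can the bound of Theorem \ref{thm:LMS} be attained explicitly for all $c,l$? How large does the alphabet have to be in terms of the length?
\end{question}

\subsection{Main result}

We call a construction \emph{explicit} if, like those listed above, it is given by algebra over finite fields and makes no random choices. In our constructions only a prime and $l$ irreducible polynomials have to be searched for, each among at most $q$ candidates.

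Our first theorem answers the first part of Question \ref{que}. Its input is an extremal family for $m(l,t,\la)$, which is a finite object independent of $q$.

\begin{theorem}\label{thm:explicit}
For all $c,l\ge2$ and all large $q$ there is an explicit $c$-frameproof code in $[q]^l$ of size at least $(1-O_l(q^{-\delta}))R_{c,l}q^t$, where $\delta=1/(11\,l\,2^l)$.
\end{theorem}

The main theorem reduces the alphabet size from doubly exponential to polynomial.

\begin{theorem}\label{thm:main}
For every $c\ge2$ and $\ep>0$ there is $K=K(c,\ep)$ with the following property. For every $l\ge2$, there is an explicit $c$-frameproof code in $[q]^l$ of size at least $(1-\ep)R^*_{c,l}q^t$
\begin{itemize}
\item[(i)] for every $q\ge Kl^{3.11}$;
\item[(ii)] for some $q\in[y/3,y]$, whenever $y\ge Kl^2\ln l$.
\end{itemize}
\end{theorem}

In this range the second term of Blackburn's upper bound may be exponentially larger than the first, and its removal in \cite{LMS} also requires an exponential alphabet. The next result gives an upper bound that is uniform in $l$. It also shows that $q_0$ grows at least linearly.

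\begin{proposition}\label{pro:upper}
Let $c\ge2$.
\begin{itemize}
\item[(i)] For every $\ep>0$ there is $K=K(c,\ep)$ such that $M_{c,l}(q)\le(1+\ep)R_{c,l}q^t$ for all $l\ge2$ and $q\ge K$.
\item[(ii)] There are $\eta=\eta(c)>0$ and $K=K(c)$ such that $M_{c,l}(q)<(1-\eta)R_{c,l}q^t$ whenever $K\le q\le\eta l$.
\end{itemize}
\end{proposition}

None of these results assumes Conjecture \ref{conj}. The conjecture enters only when $R^*_{c,l}$ is compared with $R_{c,l}$. It is known, and so $R^*_{c,l}=R_{c,l}$, in the following cases:
\begin{itemize}
\item $\la\le1$ \cite{EKR}, or $\la=c-1$, which means $l=t(\la+1)$ \cite{Kle};
\item $l\ge(2\la+1)t-\la$ \cite{Fra}, which holds whenever $c\ge2\la+1$;
\item by two recent preprints, $\la=2$ with $t$ sufficiently large \cite{EMC2}, and $\la\ge s_0$ for an absolute constant $s_0$ \cite{EMCs}.
\end{itemize}
Any finite set of lengths is covered by Theorem \ref{thm:explicit}. Hence we obtain the following.

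\begin{corollary}\label{cor}
Suppose that $(c,\la)$ is not one of the finitely many pairs with $3\le\la<s_0$ and $\la+2\le c\le2\la$. Then for every $\ep>0$ there is $K$ such that
\[
(1-\ep)R_{c,l}\,q^t\le M_{c,l}(q)\le(1+\ep)R_{c,l}\,q^t
\]
for all $l\equiv\la+1\pmod c$ and all $q\ge Kl^{3.11}$. For each small fixed $\ep$, the least valid $q_0$ in Theorem \ref{thm:LMS} is $\Omega(l)$ and $O(l^{3.11})$.
\end{corollary}

For example, as $l\to\infty$ and uniformly in $q\ge l^{3.2}$, the ratio $M_{3,l}(q)/q^{\lceil l/3\rceil}$ tends to $1$, $3/2$ or $3$ according as $l\equiv1$, $2$ or $0\pmod 3$.

For $c=2$ the linear order in Proposition \ref{pro:upper}(ii) is best possible. Reed--Solomon codes show this for odd $l$, and the next result shows it for even $l$, where $R_{2,l}=2$.

\begin{proposition}\label{pro:two}
If $l$ is even and $q\ge4l$ is a power of $2$, then there is an explicit $2$-frameproof code in $[q]^l$ of size at least $(2-3\sqrt{l/q})\,q^{l/2}$.
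\end{proposition}

Our constructions use several known ideas. The passage from induced packings to frameproof codes is taken from \cite{FF,LMS}. We separate cosets of a linear code by one linear map for each $t$-set, an idea that goes back to the block spreading of Wilson \cite{Wil} and Blanchard \cite{Blan}. Giving weights to the points of a design is Wilson's fundamental construction \cite{Wil}. The two kinds of words in Proposition \ref{pro:two} follow Blackburn's construction \cite{Bla}.

There are two new steps. First, we use polynomial residue codes \cite{Sto} whose moduli have prescribed leading coefficients. They let us control a bounded set of coordinates while the alphabet size stays $O(l\log l)$. Second, a weighted Reed--Solomon code spreads these coordinates evenly over $[l]$.

\subsection{Outline of the paper}

Section \ref{sec:pre} contains the notation and states the main technical lemma. The lower bounds are proved in Section \ref{sec:low} and the upper bounds in Section \ref{sec:upp}. The technical lemma is proved in Section \ref{sec:lem}, and Section \ref{sec:con} lists what remains open.

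\section{Preliminaries}\label{sec:pre}

\subsection{Codes and own sets}

A set $S\subseteq[l]$ is an \emph{own set} of $x\in\C$ if $S\not\subseteq I(x,y)$ for all $y\in\C\setminus\{x\}$, and a \emph{non-own set} otherwise. A given set $S$ is an own set of at most $q^{|S|}$ codewords. If $\C$ is $c$-frameproof and $x\in\C$, then every partition of $[l]$ into $c$ parts has a part that is an own set of $x$.

\begin{definition}
A code $\C$ of length $l$ is \emph{admissible} if $|I(x,y)|\le t$ for all distinct $x,y\in\C$, and for each $x\in\C$ no $\la+1$ of the sets $I(x,y)$ of size $t$ are pairwise disjoint.
\end{definition}

\begin{lemma}[{see \cite[Section 3]{LMS}}]\label{lem:adm}
Every admissible code is $c$-frameproof.
\end{lemma}

\begin{proof}
Otherwise $[l]$ has a partition into $c$ parts $B_i\subseteq I(x,y^i)$ with $y^i\ne x$. The sizes of the parts are at most $t$ and add up to $c(t-1)+\la+1$. Hence at least $\la+1$ parts have size $t$. Each of these equals the corresponding $I(x,y^i)$, a contradiction.
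\end{proof}

We also use the theorem of Baker, Harman and Pintz \cite{BHP} that $[y-y^{0.525},y]$ contains a prime for every sufficiently large $y$.

\subsection{Weighted induced packings}

For $k\ge1$ let $E=E(k)=(k+1)2^k+k+2$. For a prime power $P$ and a positive integer $d$, consider the condition
\begin{equation}\label{eq:cond}
P^{n-E}-(E+3)P^{n/2}\ge ld\qquad\text{for }n\in\{d-1,d\}.
\end{equation}
It implies $d-1>2E$. It holds in each of the following situations:
\begin{itemize}
\item[(a)] $d=2E+2$, and $P$ is large in terms of $k$ and $l$;
\item[(b)] $P^d\ge K_0\,l\ln l$, where $K_0$ is large in terms of $k$ and $P$.
\end{itemize}

In the main technical lemma each codeword has one of $N$ types. A $t$-set is required to be an own set of a word of type $\sigma$ if its intersection with a fixed set $J$ lies in $\U_\sigma$. The lemma says that the natural counting condition for this is nearly sufficient.

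\begin{lemma}\label{lem:main}
Let $J\subseteq[l]$ with $|J|=k\ge1$, and let $P,d$ satisfy \eqref{eq:cond}. Put $Q=P^d$, and let $w=L/P$ for a positive integer $L$. Suppose that $\U_1,\dots,\U_N\subseteq2^J$ and $0<\nu\le P$ satisfy
\begin{equation}\label{eq:load}
\frac{|\{\sigma\in[N]:A\in\U_\sigma\}|}{N}\le\frac{w^{|A|}}\nu\qquad\text{for all }A\subseteq J.
\end{equation}
Then there is an explicit code $\C$ of length $l$, with alphabet $[wQ]$ in the coordinates of $J$ and $[Q]$ in the others, whose words are assigned types in $[N]$ so that
\begin{itemize}
\item[(i)] $|\C|\ge(\nu-Nw^k/P)\,Q^t$;
\item[(ii)] $|I(x,y)|\le t$ for all distinct $x,y\in\C$;
\item[(iii)] if $|I(x,y)|=t$ and $x$ has type $\sigma$, then $I(x,y)\cap J\notin\U_\sigma$.
\end{itemize}
\end{lemma}

\section{Proofs of the lower bounds}\label{sec:low}

\subsection{Proof of Theorem \ref{thm:explicit}}

Let $\A\subseteq\binom{[l]}t$ have size $m(l,t,\la)$ and no $\la+1$ pairwise disjoint members. Take $J=[l]$ and $w=1$. The types are the permutations $\sigma$ of $[l]$, with $\U_\sigma=\binom{[l]}t\setminus\sigma(\A)$. By symmetry, \eqref{eq:load} holds with $\nu=R_{c,l}$.

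Let $d=2E(l)+2\le5l2^l$, and let $P$ be the largest prime not exceeding $q^{1/d}$. For large $q$, Lemma \ref{lem:main} applies by (a). The resulting code uses at most $q$ symbols, and it is admissible by (ii) and (iii). Its size is at least $(R_{c,l}-l!/P)P^{dt}$. Since $P\ge(1-q^{-0.475/d})q^{1/d}$ and $0.475/d\ge\delta$, the theorem follows from Lemma \ref{lem:adm}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $c$ and $\la$. By Theorem \ref{thm:explicit} and $R^*_{c,l}\le R_{c,l}$, any finite set of lengths can be handled by enlarging $K$. We may therefore assume that $l$ is large in terms of $c$ and $\ep$.

As $l\to\infty$, the two terms in $m^*(l,t,\la)$, divided by $\binom lt$, behave as follows. The first tends to $1-(1-1/c)^\la$. The second tends to $0$ if $\la\le c-2$, and equals $1-1/c$ if $\la=c-1$. Hence $R^*_{c,l}$ tends to
\[
\rho=\begin{cases}\big(\frac c{c-1}\big)^\la&\text{if }\la\le c-2,\\ c&\text{if }\la=c-1.\end{cases}
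\]

\begin{lemma}\label{lem:two-level}
For every $\ep>0$ there is $K_1$ such that the following holds for all large $l\equiv\la+1\pmod c$. There is a real number $0<\hat Q\le K_1l\ln l$ such that, for every prime $p\ge l$, there is an explicit admissible code of length $l$ with at most $p\hat Q$ symbols and at least $(1-\ep)\rho\,(p\hat Q)^t$ words.
\end{lemma}

\begin{proof}
Let $\mathcal B\subseteq\F_p^l$ be a Reed--Solomon code of dimension $t$. Two of its words agree in at most $t-1$ coordinates. If $\la=0$, we take $\mathcal B$ itself and $\hat Q=1$. Assume from now on that $\la\ge1$.

\medskip\noindent\emph{The types.} Let $J\subseteq[l]$ have size $k\ge1$. For $A\subseteq J$ write $u=|A|/k$, and let $F(A)$ be the left side of \eqref{eq:load}.

If $\la\le c-2$, the types are the tuples $\sigma\in J^\la$, and $\U_\sigma$ consists of the subsets of $J$ containing no entry of $\sigma$. Then $F(A)=(1-u)^\la$. Put $\kappa=-\la c/(c-1)$.

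If $\la=c-1$, the types are the elements $\sigma\in J$, and $\U_\sigma$ consists of the subsets of $J$ containing $\sigma$. Then $F(A)=u$. Put $\kappa=c$.

In both cases $N\le k^c$, and no $\la+1$ of the $t$-sets $T$ with $T\cap J\notin\U_\sigma$ are pairwise disjoint. Indeed, in the first case these sets all meet a set of size at most $\la$. In the second case they all lie in a set of size $l-1=t(\la+1)-1$. So any code that Lemma \ref{lem:main} produces from these types is admissible.

Apply the inequality $y\le\exp(y-1)$ with $y=(1-u)c/(c-1)$ in the first case and with $y=cu$ in the second. This gives
\begin{equation}\label{eq:tangent}
F(A)\le\rho^{-1}\exp\big(\kappa(u-1/c)\big)\qquad\text{for all }A\subseteq J.
\end{equation}

\noindent\emph{The parameters.} Let $\eta\in(0,1)$ be small in terms of $c$ and $\ep$. Let $w=1\pm2^{-a}$, where the sign is that of $\kappa$, and let $\mu=\kappa/\ln w>0$. As $a\to\infty$ we have $\mu\to\infty$ and $(w-1)\mu\to\kappa$. Fix an integer $a$ so large that
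\begin{equation}\label{eq:mu}
\frac{\mu+1}{(\eta\mu)^2}\le\eta\qquad\text{and}\qquad(w-1)y\le\kappa+\eta\quad\text{for all }y\in[\mu-1,\mu].
\end{equation}
Call an integer $k$ \emph{typical} if $|k-\mu|\le\eta\mu$. For typical $k$ and $|A|\le k$, the numbers $|A|/k$ and $|A|/\mu$ differ by at most $\eta$. Since $w^{|A|}=\exp(\kappa|A|/\mu)$, inequality \eqref{eq:tangent} gives \eqref{eq:load} with
\[
\nu=\rho\exp(\kappa/c-|\kappa|\eta).
\]
Next fix a power of two $P\ge\max\{2^a,\nu\}$ such that $k^cw^k/P\le\eta\nu$ for all typical $k$. Then $wP$ is an integer. None of the choices made so far depends on $l$ or $p$. By (b), there is $d$ such that \eqref{eq:cond} holds for all typical $k$ and $Q=P^d=O_{c,\ep}(l\ln l)$.

For every $J\subseteq[l]$ of typical size, Lemma \ref{lem:main} now gives an admissible code $\C_J$ with $|\C_J|\ge(1-\eta)\nu Q^t$. Its alphabet is $[wQ]$ on $J$ and $[Q]$ elsewhere.

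\medskip\noindent\emph{The code.} As $l$ is large, we have $l\ge\mu$ and $t\ge2$. Fix $Z\subseteq\F_p$ of size $z=\lfloor\mu p/l\rfloor$. Since $p\ge l$, we have $lz/p\in[\mu-1,\mu]$. For $v\in\mathcal B$ put $J(v)=\{j:v_j\in Z\}$, and define
\[
\C=\Big\{\big((v_1,y_1),\dots,(v_l,y_l)\big):\ v\in\mathcal B,\ |J(v)|\text{ is typical},\ y\in\C_{J(v)}\Big\}.
\]
Words with different $v$ agree in at most $t-1$ coordinates. Words with the same $v$ agree exactly where their second components do. Hence $\C$ is admissible.

The coordinates of a uniformly chosen $v\in\mathcal B$ are uniform and pairwise independent. So $|J(v)|$ has mean $lz/p$ and variance at most $\mu$, and therefore $\mathbb E(|J(v)|-\mu)^2\le\mu+1$. By Markov's inequality and \eqref{eq:mu}, $|J(v)|$ is typical for at least $(1-\eta)p^t$ words $v$. Thus
\[
|\C|\ge(1-\eta)^2\nu\,(pQ)^t.
\]
Again by \eqref{eq:mu}, the number of symbols is at most
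\[
(p-z)Q+zwQ=pQ\Big(1+\frac{(w-1)z}p\Big)\le p\hat Q,\qquad\text{where }\hat Q=Q\exp\Big(\frac{\kappa+\eta}l\Big).
\]
Since $|t/l-1/c|\le1/l$, we have $\hat Q^t\le Q^t\exp(\kappa/c+2\eta)$ for large $l$. It follows that
\[
|\C|\ge(1-\eta)^2\exp\big(-(|\kappa|+2)\eta\big)\,\rho\,(p\hat Q)^t\ge(1-\ep)\rho\,(p\hat Q)^t.\qedhere
\]
\end{proof}

To finish the proof of Theorem \ref{thm:main}, apply Lemma \ref{lem:two-level} with $\ep/3$, and take $l$ so large that $\rho\ge(1-\ep/3)R^*_{c,l}$.

For (i), let $q\ge Kl^{3.11}$ and $y=q/\hat Q$, so that $y\ge(K/K_1)l^{2.11}/\ln l$. Since $2.11\cdot0.475>1$, for large $K$ we have $y^{0.475}\ge3l/\ep$. Hence there is a prime $p\ge l$ with $(1-\ep/(3l))y\le p\le y$. Then $p\hat Q\le q$ and $(p\hat Q)^t\ge(1-\ep/3)q^t$, as required.

For (ii), Bertrand's postulate gives a prime $p$ with $y/2\le p\hat Q\le y$, and $p\ge l$ if $K\ge2K_1$. Take $q=\lfloor p\hat Q\rfloor$. \qed

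\subsection{Proof of Proposition \ref{pro:two}}

Here $l=2t$ and $\la=1$. Write $q=2^n$ and $\F_q=\F_2(\theta)$, and let $V_i$ be the $\F_2$-span of $1,\theta,\dots,\theta^{i-1}$. Let $k=\lfloor\frac12\log_2(q/l)\rfloor$, and choose distinct $\alpha_2,\dots,\alpha_l\in V_{n-2k}$. The first coordinate uses the alphabet $V_k\times V_{n-k}$, which has size $q$, and the others use $\F_q$.

Consider the polynomials $f=aX^t+bX^{t-1}+\cdots$ over $\F_q$ of degree at most $t$. The code consists of the words $(s,f(\alpha_2),\dots,f(\alpha_l))$ of two kinds:
\begin{itemize}
\item[(1)] $a=0$, $b\notin V_{n-k}$ and $s=(0,0)$;
\item[(2)] $(a,b)\in(V_k\times V_{n-k})\setminus\{(0,0)\}$ and $s=(a,b)$.
\end{itemize}

Two words of the first kind agree in coordinate $1$ and in at most $t-1$ others. Two words of the second kind agree in at most $t-1$ coordinates if they agree in coordinate $1$, and in at most $t$ coordinates otherwise.

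Suppose that a word of the second kind, given by $f$, and one of the first kind, given by $f'$, agree on a $t$-set $T$. Then $1\notin T$ and $f-f'=a\prod_{j\in T}(X-\alpha_j)$. Comparing coefficients gives $b'=b+a\sum_{j\in T}\alpha_j\in V_{n-k}$, a contradiction.

So for a word $x$ of the first kind, all sets $I(x,y)$ of size $t$ contain $1$. For a word of the second kind they all lie in $[l]\setminus\{1\}$, which has $2t-1$ elements. The code is therefore admissible. Its size is
\[
(1-2^{-k})q^t+(q-1)q^{t-1}\ge\big(2-3\sqrt{l/q}\big)q^t,
\]
which proves the proposition. \qed

\section{Proof of Proposition \ref{pro:upper}}\label{sec:upp}

The \emph{density} of $\A\subseteq\binom{[l]}s$ is $|\A|/\binom ls$. A \emph{random $h$-matching} is a uniformly chosen $h$-tuple of pairwise disjoint $t$-subsets of $[l]$. We use the following removal lemma of Lifshitz, in which $l$ and $t$ are arbitrary.

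\begin{theorem}[{\cite[Theorem 4]{Lif}}]\label{thm:Lif}
For every $h\ge2$ and $\ep>0$ there are $C,\delta>0$ such that the following holds whenever $C\le t\le(1/h-\ep)l$. If a random $h$-matching lies in $\A\subseteq\binom{[l]}t$ with probability at most $\delta$, then one can delete at most $\ep\binom lt$ members of $\A$ so that no $h$ pairwise disjoint members remain.
\end{theorem}

\begin{lemma}\label{lem:super}
For every $\ep>0$ there is $\delta=\delta(c,\ep)\in(0,1)$ such that the following holds for all $l$ and all $1\le h\le\la+1$. If $\A\subseteq\binom{[l]}t$ and $|\A|>m(l,t,h-1)+\ep\binom lt$, then a random $h$-matching lies in $\A$ with probability at least $\delta$.
\end{lemma}

\begin{proof}
The probability is always positive, so we may assume that $l$ is large. We may also assume that $\ep\le1/(2c^2)$. The case $h=1$ is trivial. If $2\le h<c$, then $t/l\le1/c+1/l\le1/h-\ep$, and Theorem \ref{thm:Lif} applies. If $h=c$, then $l=ct$ and $m(l,t,c-1)\ge\binom{l-1}t$. So $\A$ has density greater than $1-1/c+\ep$, and the probability is at least $c\ep$ by the union bound.
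\end{proof}

Let $\C\subseteq[q]^l$ be $c$-frameproof, and write $R=R_{c,l}$. For $x\in\C$, let $\alpha_x$ and $\beta_x$ be the densities of its own $t$-sets and of its own $(t-1)$-sets. Then $\sum_x\alpha_x\le q^t$ and $\sum_x\beta_x\le q^{t-1}$.

Let $\eta>0$ and $\delta=\delta(c,\eta)$. Partition $[l]$ at random into $\la+1$ sets of size $t$ and $c-\la-1$ sets of size $t-1$. If $\alpha_x<1/R-\eta$, then by Lemma \ref{lem:super} all parts of size $t$ are non-own sets of $x$ with probability at least $\delta$. In that event some part of size $t-1$ is an own set, so $c\beta_x\ge\delta$. Hence every $x$ satisfies $\alpha_x+c\beta_x/\delta\ge1/R-\eta$. Summing over $x$ gives
\begin{equation}\label{eq:sum}
(1/R-\eta)|\C|\le\sum_{x\in\C}\alpha_x+\frac c\delta\,q^{t-1}.
\end{equation}
Since $R\le c$, part (i) follows by taking $\eta$ small and then $q$ large.

\medskip
For (ii), put
\[
\gamma=\frac{\delta(c,1/(2c^2))}{8c^2},\qquad\eta=\frac{\gamma^3}{40c^2},\qquad K=\frac c{\eta\,\delta(c,\eta)}.
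\]
Suppose for a contradiction that $K\le q\le\eta l$ and $|\C|\ge(1-\eta)Rq^t$. Then $t\ge2$ and $|\C|\ge q^t/2$.

\medskip\noindent\emph{Step 1: own $(t-1)$-sets are rare.} By \eqref{eq:sum}, $\sum_x\alpha_x\ge(1-2c\eta)q^t$. Call a pair $(T,y)$ with $T\in\binom{[l]}t$ and $y\in[q]^T$ \emph{missing} if no codeword restricts to $y$ on $T$. At most $2c\eta\binom ltq^t$ pairs are missing.

If $S$ is an own $(t-1)$-set of $x$, then the restriction of $x$ to $S$ extends to $(l-t+1)(q-1)$ missing pairs. Each missing pair arises in this way at most $t$ times. Since $(l-t+1)\binom l{t-1}=t\binom lt$, we obtain
\begin{equation}\label{eq:beta}
\frac1{|\C|}\sum_{x\in\C}\beta_x\le\frac{2c\eta q^t}{(q-1)|\C|}\le\frac{8c\eta}q.
\end{equation}

\noindent\emph{Step 2: a random configuration.} Let $s=t$ if $\la\ge1$, and $s=t-1$ if $\la=0$. Choose $x\in\C$ uniformly. Independently, choose uniformly random disjoint sets $S,T_2,\dots,T_\la\subseteq[l]$ with $|S|=s-1$ and $|T_i|=t$. There are no sets $T_i$ if $\la\le1$. Let $W$ be the set of remaining coordinates, so that $|W|>t\ge l/c$. Choose distinct $j,j'\in W$ uniformly. We claim that
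\begin{equation}\label{eq:nonown}
\Pr\big[S\cup\{j\},T_2,\dots,T_\la\text{ are all non-own sets of }x\big]\ge2\gamma.
\end{equation}
For $\la=0$ this follows from \eqref{eq:beta}, so let $\la\ge1$.

An extremal family for $m(l,t,\la-1)$ omits at least $\binom lt/c$ sets. Some point therefore lies in at least $\binom lt/c^2$ omitted sets. Adding these sets to the family shows that $m(l,t,\la)\ge m(l,t,\la-1)+\binom lt/c^2$. Write $\tau=m(l,t,\la-1)/\binom lt$. The average of $1-\alpha_x$ over $x\in\C$ is at least
\[
1-\frac{q^t}{|\C|}\ge1-\frac1R-2\eta\ge\tau+\frac3{4c^2}.
\]
Hence $1-\alpha_x>\tau+1/(2c^2)$ with probability at least $1/(4c^2)$. Lemma \ref{lem:super} with $h=\la$ now gives \eqref{eq:nonown}.

\medskip\noindent\emph{Step 3: adding one coordinate.} Let $n$ be the number of codewords that agree with $x$ on $S$. For $i\in W$, let $D_i$ be the set of codewords other than $x$ that agree with $x$ on $S\cup\{i\}$. For fixed $S$ and $i$, at most a $\gamma$ fraction of the words $x$ satisfy $|D_i|+1\le\gamma n/q$, because coordinate $i$ takes at most $q$ values.

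If $T_2,\dots,T_\la$ are non-own sets of $x$, let $G=\{i\in W:|D_i|>\gamma n/(2q)\}$. Otherwise let $G=\emptyset$. A nonempty $D_i$ satisfies $|D_i|\ge(|D_i|+1)/2$, so \eqref{eq:nonown} gives $\mathbb E|G|\ge\gamma|W|$.

Join distinct $i,i'\in G$ if $D_i\cap D_{i'}\ne\emptyset$. All the sets $D_i$ lie in a set of size $n$, so this graph has independence number at most $2q/\gamma$. By Tur\'an's theorem it has at least $\gamma|G|^2/(2q)-|G|$ ordered adjacent pairs. Consequently, the probability that $j,j'$ are adjacent vertices is at least
\[
\frac{\gamma^3}{2q}-\frac1{|W|}\ge\frac{\gamma^3}{2q}-\frac cl\ge\frac{\gamma^3}{4q}.
\]
In this event $S\cup\{j,j'\},T_2,\dots,T_\la$ are all non-own sets of $x$.

The set $W\setminus\{j,j'\}$ has size $(c-\max\{\la,1\})(t-1)$. Splitting it at random into $(t-1)$-sets completes a partition of $[l]$ into $c$ parts. In the event above, one of these $(t-1)$-sets must be an own set of $x$. Each of them is uniformly distributed and independent of $x$, so by \eqref{eq:beta} this has probability at most $8c^2\eta/q=\gamma^3/(5q)$. This contradiction proves (ii). \qed

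\section{Proof of Lemma \ref{lem:main}}\label{sec:lem}

We need the following standard consequence of Weil's bound.

\begin{lemma}[see \cite{Coh,Hsu}]\label{lem:irr}
For $1\le E<n$, there are at least $(P^{n-E}-(E+3)P^{n/2})/n$ monic irreducible polynomials of degree $n$ over $\F_P$ with any prescribed coefficients of $X^{n-1},\dots,X^{n-E}$.
\end{lemma}

Put $Y=1/X$. We expand rational functions of $X$ over $\F_P$ as Laurent series in $Y$, and $O(Y^n)$ denotes an element of $Y^n\F_P[[Y]]$.

\medskip\noindent\emph{The moduli.} Write $J=\{j_1,\dots,j_k\}$. Put
\[
d_{j_a}=d-1,\quad u_{j_a}=1+Y^{(k+1)2^{a-1}}\quad(a\in[k]),\qquad\qquad d_j=d,\quad u_j=1\quad(j\notin J).
\]
By Lemma \ref{lem:irr} and \eqref{eq:cond}, there are distinct monic irreducible polynomials $\pi_1,\dots,\pi_l$ with $\deg\pi_j=d_j$ and $\pi_j/X^{d_j}=u_j^{-1}+O(Y^E)$. Write $\pi_T=\prod_{j\in T}\pi_j$ and $u_A=\prod_{j\in A}u_j$. Let
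\[
D=dt-k-1,\qquad h(A)=k+1-|A|\quad(A\subseteq J).
\]
If $|T|=t$ and $T\cap J=A$, then $\deg\pi_T=D+h(A)$ and
\begin{equation}\label{eq:expand}
X^D/\pi_T=Y^{h(A)}\big(u_A+O(Y^E)\big).
\end{equation}
The main term here depends on $T$ only through $A$.

\medskip\noindent\emph{The tags.} Let $b$ be the largest integer smaller than $\nu P/(Nw^k)$, and let $\Omega=[N]\times[L]^J\times[b]$. Then $|\Omega|=bNw^kP^k<P^{k+2}$.

Fix $A\subseteq J$ and $s^*\in[L]^A$. By \eqref{eq:load}, the number of $\omega=(\sigma,s,r)\in\Omega$ with $A\in\U_\sigma$ and $s|_A=s^*$ is at most
\[
\frac{Nw^{|A|}}\nu\,L^{k-|A|}\,b=\frac{bNw^k}\nu\,P^{k-|A|}<P^{h(A)}.
\]
Assign distinct nonzero vectors $\phi_A(\omega)\in\F_P^{h(A)}$ to these $\omega$, for instance in lexicographic order. Do this for every $A$ and $s^*$, and put $\phi_A(\omega)=0$ whenever $A\notin\U_\sigma$. We index the entries of $\phi_A(\omega)$ by $i=0,\dots,h(A)-1$.

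For $g=\sum_{n<E}a_nX^n$ and $u=\sum_{n<E}a'_nY^n$, let $\langle g,u\rangle=\sum_na_na'_n$, which is the constant term of $gu$. The polynomials $Y^iu_A$, for $A\subseteq J$ and $0\le i\le k$, have degrees
\[
i+(k+1)\sum_{a:\,j_a\in A}2^{a-1}
\]
in $Y$. These degrees are distinct and smaller than $(k+1)2^k=E-k-2$, so the polynomials are linearly independent. For each $\omega\in\Omega$, the linear system
\begin{equation}\label{eq:system}
\langle g_\omega,Y^iu_A\rangle=\phi_A(\omega)_i\qquad(A\subseteq J,\ 0\le i<h(A))
\end{equation}
therefore has at least $P^{k+2}>|\Omega|$ solutions $g_\omega\in\F_P[X]$ of degree less than $E$. Choose pairwise distinct solutions $g_\omega$, $\omega\in\Omega$.

\medskip\noindent\emph{The code.} For each $\omega=(\sigma,s,r)\in\Omega$ and each $f_0\in\F_P[X]$ of degree less than $D$, let $f=X^Dg_\omega+f_0$. Define a word $x$ of type $\sigma$ by
\[
x_j=f\bmod\pi_j\quad(j\notin J),\qquad\qquad x_j=(f\bmod\pi_j,\ s_j)\quad(j\in J).
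\]
The alphabet has size $P^d=Q$ outside $J$ and size $P^{d-1}L=wQ$ on $J$. Note that $f$ determines both $\omega$ and $f_0$.

Let $x,x'$ be the words given by $(\omega,f_0)\ne(\omega',f_0')$, with polynomials $f\ne f'$. If they agreed in $t+1$ coordinates, then $f-f'$ would have a divisor of degree at least $d(t+1)-k\ge D+E$. This is impossible, since $\deg(f-f')<D+E$. This proves (ii). As $l>t$, it also shows that all the words are distinct. Hence
\[
|\C|=|\Omega|P^D=\frac{bNw^k}P\,Q^t\ge\Big(\nu-\frac{Nw^k}P\Big)Q^t,
\]
which is (i).

For (iii), suppose that $T=I(x,x')$ has size $t$. Let $A=T\cap J$ and $h=h(A)$. We have $f_0/\pi_T=O(Y^{h+1})$ and $g_\omega\cdot O(Y^E)=O(Y)$. So \eqref{eq:expand} gives
\[
f/\pi_T=Y^hg_\omega u_A+O(Y^{h+1}).
\]
By \eqref{eq:system}, for $0\le i<h$ the coefficient of $Y^{h-i}$ in $f/\pi_T$ equals $\phi_A(\omega)_i$. The same holds for $f'$ and $\omega'$.

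Since $\pi_T$ divides $f-f'$, the series $(f-f')/\pi_T$ contains no positive power of $Y$. Thus $\phi_A(\omega)=\phi_A(\omega')$. We also have $s|_A=s'|_A$, because $x$ and $x'$ agree on $A$.

Suppose that $A\in\U_\sigma$. Then $\phi_A(\omega)\ne0$, and the choice of the tags forces $\omega=\omega'$. But then $f-f'=f_0-f_0'$ is a nonzero multiple of $\pi_T$ of degree less than $D<\deg\pi_T$, which is absurd. Hence $A\notin\U_\sigma$, and the proof is complete. \qed

\section{Concluding remarks}\label{sec:con}

We have shown that near optimal frameproof codes can be constructed algebraically, and that for fixed $c$ the value $R^*_{c,l}$ is approached over alphabets of polynomial size. Two gaps remain.

First, for the finitely many pairs $(c,\la)$ excluded in Corollary \ref{cor}, we have not proved that $q_0$ is polynomial in $l$. By Theorem \ref{thm:main}, it would suffice to prove for these pairs that $m(l,t,\la)=m^*(l,t,\la)+o\big(\binom lt\big)$ as $l\to\infty$.

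Second, for $c\ge3$ and $\la\ge1$ we have not found the optimal exponent. Proposition \ref{pro:upper}(ii) requires $q=\Omega(l)$. Our construction has two levels, each with at least $l$ symbols, so it cannot go below $l^2$.

\begin{question}
Let $c\ge3$ and $\ep>0$ be fixed. Is there, for every $l$, an alphabet size $q=\Theta(l)$ with $M_{c,l}(q)\ge(1-\ep)R_{c,l}q^t$?
\end{question}

\end{document}
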